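# A short proof of Nigsch's no-go theorem for generalized tensor fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connection on a manifold gives an embedding of tensor distributions into a Colombeau space of generalized tensor fields. Nigsch proved that this embedding determines the connection and does not commute with all Lie derivatives. We deduce both statements from the identity $x\cdot\mathrm{pv}(1/x)=1$. The proof needs no special mollifiers, no asymptotic expansions and no computations with Christoffel symbols. It also shows exactly for which tensor types the statements hold.

## 1. The theorem, and what is new

Let $M$ be an oriented manifold of dimension $n\ge1$. Nigsch [N] uses a connection on $TM$ to embed the space $\mathcal D'^r_s(M)$ of tensor distributions into a space of generalized tensor fields. His construction builds on the scalar theory of [GKSV1] and on the transport operators of [VW] and [GKSV2]. We recall it in Section 2.

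Let $\iota$ and $\tilde\iota$ be the embeddings given by connections $\nabla$ and $\tilde\nabla$, which may have torsion. We prove the main theorem of [N], Theorem 25 there, in the following form.

**Theorem 1.** *Fix a tensor type $(r,s)$.*

*(i) Let $r\ne s$. If $\iota T-\tilde\iota T$ is negligible for every $T\in\mathcal D'^r_s(M)$, then $\nabla=\tilde\nabla$.*

*(ii) Let $r\ne s$, or let $r=s\ge1$ and $n\ge2$. Then there are a vector field $X$ and a $T\in\mathcal D'^r_s(M)$ such that $L_X\iota T-\iota L_XT$ is not negligible.*

The statement in [N] does not quantify the type, and its proof concludes by taking $(r,s)=(0,1)$. Theorem 1 contains that case, and hence the statement for the family of all types. It also covers every individual type for which the assertions are true: Section 4 shows that they fail in all the excluded cases.

**The previous proof.** The only earlier proof I know is the one in [N]. The related theories of [GKSV2] and [NV] avoid the obstruction by making the transport operator a variable. The proof in [N] has four ingredients.

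1. A local test using the distribution $\delta\otimes\dots\otimes\operatorname{sign}(t)|t|^{n-2}\otimes\dots\otimes\delta$, a radial mollifier with prescribed moments, and a Taylor expansion with a remainder estimate (Proposition 26).
2. A passage from the algebra on $M$ to the local diffeomorphism-invariant Colombeau algebra (Corollary 27).
3. The first and second derivatives of the geodesic flow and of parallel transport (Lemmas 8 and 10).
4. A coordinate computation with two flows, followed by an analysis of the resulting identity in the Christoffel symbols.

**What is new.** We replace steps 1 and 2 by an exact division. The test distribution is the reciprocal of the function to be detected. The quantity that ought to tend to zero is then equal to $1$, whichever mollifier is used. Steps 3 and 4 disappear, because in (ii) we use a single vector field that vanishes to second order at a point. The complete proof is Section 3.

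The sharp range of types is also new relative to [N], as is the description of all commuting vector fields in Section 4.

**Credit for the ingredients.** The identity $x\cdot\mathrm{pv}(1/x)=1$ underlies Schwartz's classical example of non-associativity. It is used in [GKSV2, §4] to show that the scalar embedding is not $C^\infty$-linear. The fixed distribution $\mathrm{pv}(1/t)$ is the case $n=1$ of Nigsch's test and motivates it. That a transport operator encodes a connection in its first derivative is observed in [VW, §4].

## 2. Definitions

The definitions are those of [N]. Put $E=TM^{\otimes s}\otimes T^*M^{\otimes r}$. This is the bundle dual to the $(r,s)$-tensors, and a dot denotes the pairing.

**Tensor distributions.** An element $T\in\mathcal D'^r_s(M)$ is a continuous linear functional on the compactly supported smooth sections of $E\otimes\Lambda^nT^*M$. Its Lie derivative is given by
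$$\langle L_XT,u\otimes\omega\rangle=-\langle T,L_Xu\otimes\omega\rangle-\langle T,u\otimes L_X\omega\rangle. \tag{1}$$

**Generalized tensor fields.** Let $\hat{\mathcal A}_0$ be the set of compactly supported smooth $n$-forms of integral $1$. A generalized tensor field is represented by a smooth map $R$ from $\hat{\mathcal A}_0$ to the smooth $(r,s)$-tensor fields. Its Lie derivative is
$$(L_XR)(\omega)=L_X\big(R(\omega)\big)-\mathrm dR(\omega)(L_X\omega). \tag{2}$$

Representatives are tested on *smoothing kernels of order $k$*. These are certain maps $\Phi:(0,1]\times M\to\hat{\mathcal A}_0$, and we need only two facts about them.

- By definition, $\Phi(\varepsilon,p)$ is supported in a ball of radius $O(\varepsilon)$ about $p$, uniformly for $p$ in compact sets.
- Kernels of every order exist [GKSV1, Lemma 3.7]. They are obtained by patching ordinary mollifiers.

Consider the $l$-fold Lie derivatives of $p\mapsto R(\Phi(\varepsilon,p))(p)$ on a compact set $K$. The map $R$ is *moderate* if, for all $K$ and $l$, there is an $N$ such that they are $O(\varepsilon^{-N})$ for all kernels. A moderate $R$ is *negligible* if, for all $K$, $l$ and $m$, there is a $k$ such that they are $O(\varepsilon^m)$ for all kernels of order $k$. Generalized tensor fields are moderate maps modulo negligible ones.

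Theorem 1 uses only the case $K=\{p\}$, $l=0$, $m=1$, which gives:

> **(N)** If $R$ is negligible and $p\in M$, there are forms $\omega_\varepsilon\in\hat{\mathcal A}_0$, with supports shrinking to $p$, such that $R(\omega_\varepsilon)(p)\to0$.

**The embedding.** A transport operator associated with $\nabla$ gives a smooth family of linear maps $A(p,q):E_p\to E_q$. Near the diagonal, $A(p,q)$ is parallel transport along the short geodesic from $p$ to $q$.

For $v\in E_p$, write $v^\nabla=A(p,\cdot)v$. This smooth section of $E$ is parallel, near $p$, along every geodesic issuing from $p$. Hence
$$v^\nabla(p)=v,\qquad \nabla_Yv^\nabla=0\quad\text{for all }Y\in T_pM. \tag{3}$$
The embedding is defined by
$$(\iota T)(\omega)(p)\cdot v=\langle T,v^\nabla\otimes\omega\rangle. \tag{4}$$

## 3. Proof of Theorem 1

**Lemma 2 (division).** *Let $z$ be a smooth section of $E$ that vanishes at $p$, but whose first derivatives at $p$ do not all vanish. Then there is a $T\in\mathcal D'^r_s(M)$ such that*
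$$\langle T,z\otimes\omega\rangle=1$$
*for every $\omega\in\hat{\mathcal A}_0$ supported sufficiently near $p$.*

*Proof.* Some component $f=t\cdot z$, where $t$ is a smooth $(r,s)$-tensor field near $p$, satisfies $f(p)=0$ and $\mathrm df_p\ne0$. So $f$ is the first coordinate of a chart about $p$. Take a cutoff function $\chi$ with compact support in this chart and equal to $1$ near $p$. Put $T=\chi\,\mathrm{pv}(1/f)\,t$, that is,
$$\langle T,u\otimes\omega\rangle=\lim_{\delta\to0}\int_{|f|>\delta}\chi\,\frac{t\cdot u}{f}\,\omega .$$
This is the usual principal value in the first coordinate, so $T$ is a distribution. For $u=z$ the right side is $\int\chi\omega$, which is $1$ when $\chi=1$ on the support of $\omega$. ∎

**Proof of (i).** Fix $p\in M$ and $v\in E_p$, and put $z=v^\nabla-v^{\tilde\nabla}$. Then $z(p)=0$, and by (4),
$$(\iota T-\tilde\iota T)(\omega)(p)\cdot v=\langle T,z\otimes\omega\rangle .$$
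The first derivatives of $z$ vanish at $p$, since otherwise the $T$ of Lemma 2 would contradict (N). For $Y\in T_pM$, applying (3) to both connections gives
$$0=\tilde\nabla_Yz=\tilde\nabla_Yv^\nabla=(\tilde\nabla_Y-\nabla_Y)v^\nabla .$$
The difference $H=\tilde\nabla_Y-\nabla_Y$ is an endomorphism of $T_pM$, acting on tensors as a derivation. We have shown that it annihilates every $v\in E_p$. For $(r,s)=(0,1)$ we have $E=TM$, and the proof is finished.

For the other types, it follows that $e^{\tau H}$ fixes every tensor $w^{\otimes s}\otimes\xi^{\otimes r}$, for all real $\tau$. A nonzero decomposable tensor determines its factors up to scalars. Since $r+s\ge1$, the map $e^{\tau H}$ therefore preserves every line in $T_pM$ or every line in $T_p^*M$, and so it is scalar. Thus $H=c\cdot\mathrm{id}$. This acts on $E_p$ as multiplication by $(s-r)c$, so $r\ne s$ forces $H=0$. ∎

**Proof of (ii).** Take coordinates $x_1,\dots,x_n$ centred at a point $p$, and a vector field $X$ on $M$ with
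$$X=\tfrac12x_1^2\,\partial_1\quad\text{near }p .$$
Since $X$ and its first derivatives vanish at $p$, the Lie derivative along $X$ of every smooth tensor field vanishes at $p$. So the first term of (2) is zero at $p$. As (4) is linear in $\omega$, we get
$$(L_X\iota T)(\omega)(p)\cdot v=-\langle T,v^\nabla\otimes L_X\omega\rangle .$$
Subtracting (1) with $u=v^\nabla$ gives
$$(L_X\iota T-\iota L_XT)(\omega)(p)\cdot v=\langle T,z\otimes\omega\rangle,\qquad z=L_Xv^\nabla .$$
Here $z(p)=0$. By Lemma 2 and (N), it suffices to choose $v$ so that $z$ has a nonzero first derivative at $p$.

Near $p$ we have $L_X\partial_1=-x_1\partial_1$ and $L_X\mathrm dx_1=x_1\mathrm dx_1$, and $L_X$ annihilates the other $\partial_j$ and $\mathrm dx_j$. So each coordinate basis tensor $e$ of $E$ satisfies $L_Xe=\kappa x_1e$, where $\kappa$ is the number of its factors $\mathrm dx_1$ minus the number of its factors $\partial_1$.

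Choose $e=\partial_1^{\otimes s}\otimes\mathrm dx_1^{\otimes r}$ if $r\ne s$, and $e=\partial_2^{\otimes s}\otimes\mathrm dx_1^{\otimes r}$ otherwise. In both cases $\kappa\neq0$. Let $v=e(p)$, and let $h$ be the coefficient of $e$ in $v^\nabla$, so that $h(p)=1$. The coefficient of $e$ in $z$ is
$$\tfrac12x_1^2\,\partial_1h+\kappa x_1h .$$
Its differential at $p$ is $\kappa\,\mathrm dx_1\ne0$. ∎

**Remark.** The proof of (ii) uses only $v^\nabla(p)=v$. So the same vector field $X$ works for every transport operator that is the identity on the diagonal. Both parts also remain valid for any notion of negligibility that satisfies (N).

## 4. Sharpness, and the operations that do commute

This section is not needed for Theorem 1. It shows that the restrictions on the type are necessary. It also recovers the positive results of [N, Lemma 18 and Corollary 19] on diffeomorphisms and Killing fields.

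Let $r+s\ge1$. Write $\nabla\sim\tilde\nabla$ if the two connections induce the same connection on $E$. By the linear algebra in the proof of (i):

- if $r\ne s$, this means $\nabla=\tilde\nabla$;
- if $r=s$, it means $\tilde\nabla_YW=\nabla_YW+\alpha(Y)W$ for some one-form $\alpha$.

Write $\equiv$ for equality modulo negligible maps on every $T\in\mathcal D'^r_s$. The pullback of a representative by an orientation-preserving diffeomorphism is $(\mu^*R)(\omega)=\mu^*(R(\mu_*\omega))$.

**Proposition 3.** *Let $r+s\ge1$.*

*(a) We have $\iota\equiv\tilde\iota$ if and only if $\nabla\sim\tilde\nabla$.*

*(b) Let $\mu:M\to M'$ be an orientation-preserving diffeomorphism, and let $\iota'$ be the embedding given by a connection $\nabla'$ on $M'$. Then $\mu^*\iota'\equiv\iota\mu^*$ if and only if $\mu^*\nabla'\sim\nabla$.*

*(c) Let $X$ have local flow $F_\tau$. Then $L_X\iota\equiv\iota L_X$ if and only if $F_\tau^*\nabla\sim\nabla$ wherever $F_\tau$ is defined.*

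*Proof.* We use the following observation. Suppose that
$$R(\omega)(p)\cdot v=\langle T,Z(p,\cdot)v\otimes\omega\rangle, \tag{5}$$
where $Z$ vanishes near the diagonal. Then $R$ is negligible. Indeed, for small $\varepsilon$ the field $p\mapsto R(\Phi(\varepsilon,p))(p)$ is identically zero near any given compact set.

Below, a convex neighbourhood is one in which any two points are joined by a unique geodesic, and on which the transport operator is parallel transport along these geodesics. Every point has arbitrarily small such neighbourhoods.

(a) Necessity is the first paragraph of the proof of Theorem 1(i), which did not use $r\ne s$.

Conversely, let $\nabla\sim\tilde\nabla$. A $\nabla$-geodesic $\gamma$ satisfies $\tilde\nabla_{\dot\gamma}\dot\gamma=\alpha(\dot\gamma)\dot\gamma$, with $\alpha=0$ if $r\ne s$. So it is a reparametrized $\tilde\nabla$-geodesic. The two parallel transports in $E$ along $\gamma$ agree. Hence $A=\tilde A$ on $V\times V$ whenever $V$ is a $\nabla$-convex neighbourhood contained in a $\tilde\nabla$-convex one. Apply the observation to $Z=A-\tilde A$.

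(b) Define $(\mu^*A')(p,\cdot)v=\mu^*\big(A'(\mu p,\cdot)\mu_*v\big)$. This transport operator is associated with $\mu^*\nabla'$. By (4),
$$(\mu^*\iota'T)(\omega)(p)\cdot v=\langle\mu^*T,(\mu^*A')(p,\cdot)v\otimes\omega\rangle .$$
Since $\mu^*$ is bijective on distributions, (b) follows from (a).

(c) Put $A_\tau=F_\tau^*A$, $\nabla^\tau=F_\tau^*\nabla$ and $Z=\partial_\tau|_0A_\tau$. The chain rule gives
$$Z(p,\cdot)v=\partial_\tau|_0\big(A(F_\tau p,\cdot)F_{\tau*}v\big)+L_Xv^\nabla .$$
By (4),
$$L_X\big((\iota T)(\omega)\big)(p)\cdot v=\partial_\tau|_0\big\langle T,A(F_\tau p,\cdot)F_{\tau*}v\otimes\omega\big\rangle .$$
The derivative passes under $T$, because the test section is jointly smooth and supported in $\operatorname{supp}\omega$. With (1) and (2), this shows that $R=L_X\iota T-\iota L_XT$ satisfies (5). Compare the proof of [GKSV2, Proposition 6.8].

Suppose $\nabla^\tau\sim\nabla$. About any point, take convex neighbourhoods $V\subset U$ with $F_\tau(V)\subset U$ for small $\tau$. As in (a), $F_\tau$ maps geodesics in $V$ to reparametrized geodesics in $U$, and it respects parallel transport in $E$. So $A_\tau=A$ on $V\times V$. Thus $Z$ vanishes near the diagonal, and $R$ is negligible.

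Conversely, suppose $R$ is negligible for every $T$. Pulling back (3) shows that $u_\tau=A_\tau(p,\cdot)v$ satisfies $u_\tau(p)=v$ and $\nabla^\tau_Yu_\tau=0$ for $Y\in T_pM$. Put $z=Z(p,\cdot)v$, and let $S=\partial_\tau|_0\nabla^\tau$, regarded as an $\operatorname{End}(E)$-valued one-form. Differentiating at $\tau=0$ gives
$$z(p)=0,\qquad \nabla_Yz=-S_Yv .$$
Lemma 2 and (N) force $S=0$. Hence $\partial_\tau\nabla^\tau=F_\tau^*S=0$ on $E$, so $\nabla^\tau\sim\nabla$. ∎

**The cases excluded from Theorem 1.**

- If $r=s=0$, then $(\iota T)(\omega)$ is the constant function $\langle T,\omega\rangle$. This embedding does not involve $\nabla$, and it commutes with every $L_X$ by (1) and (2). Both assertions fail.
- If $r=s\ge1$, assertion (i) fails by Proposition 3(a) with any $\alpha\ne0$.
- If $r=s\ge1$ and $n=1$, any two connections are equivalent under $\sim$. So assertion (ii) fails by Proposition 3(c).

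For $r=s\ge1$ and $n\ge2$, assertion (i) does hold for connections with equal torsion, in particular for Levi-Civita connections. Indeed, the torsions of equivalent connections differ by $\alpha(Y)W-\alpha(W)Y$, and this vanishes identically only if $\alpha=0$.

**The Riemannian case.** For $r\ne s$, Proposition 3 says that the embedding commutes exactly with the orientation-preserving affine diffeomorphisms and with the affine vector fields. Homotheties and flows of Killing fields preserve the Levi-Civita connection, so for every type we recover the positive results of [N]. There can be other symmetries, such as the linear shears of the Euclidean plane.

## References

Numbered statements are cited as in the arXiv versions.

[GKSV1] M. Grosser, M. Kunzinger, R. Steinbauer and J. A. Vickers, *A global theory of algebras of generalized functions*, Adv. Math. 166 (2002), 50–72. arXiv:math/9912216.

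[GKSV2] M. Grosser, M. Kunzinger, R. Steinbauer and J. A. Vickers, *A global theory of algebras of generalized functions II: tensor distributions*, New York J. Math. 18 (2012), 139–199. arXiv:0902.1865.

[N] E. A. Nigsch, *Nonlinear tensor distributions on Riemannian manifolds*, arXiv:1104.0829 (2011).

[NV] E. A. Nigsch and J. A. Vickers, *A nonlinear theory of distributional geometry*, arXiv:1910.03426 (2019).

[VW] J. A. Vickers and J. P. Wilson, *A nonlinear theory of tensor distributions*, arXiv:gr-qc/9807068 (1998).
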